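\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\symd}{\triangle}
\newcommand{\acts}{\curvearrowright}
\newcommand{\pmp}{p{$.$}m{$.$}p{$.$}}
\newcommand{\Borel}{\mathcal{B}}
\newcommand{\sinv}{\mathscr{I}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\pv}{\bar{p}}
\newcommand{\qv}{\bar{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sH}{\mathrm{H}}
\newcommand{\given}{\mathbin{|}}
\newcommand{\salg}{\sigma \text{-}\mathrm{alg}}
\newcommand{\rh}{h^{\mathrm{Rok}}}

\begin{document}

\title[A short proof of the non-ergodic finite generator theorem]{A short proof of Krieger's finite generator theorem for non-ergodic actions of countable groups}
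\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the non-ergodic finite generator theorem of Alpeev and Seward for aperiodic {\pmp} actions of countable groups. The original proof deduces it from Seward's generator theorem for ergodic actions by means of an injective selection theorem. We use neither result. The partition is built directly from a marker and a variable-length code, and Seward's theorem is obtained as a special case.
\end{abstract}
\maketitle

\section{Introduction} \label{sec:intro}

Consider a countable group $G$ and a probability-measure-preserving (\pmp) Borel action $G \acts (X, \mu)$ on a standard probability space. We write $\Borel(X)$ for the Borel $\sigma$-algebra, $\sinv_G$ for the sub-$\sigma$-algebra of invariant sets, and $\salg_G(\cdots)$ for the $\sigma$-algebra generated by all $G$-translates of the listed sets and partitions. The ergodic invariant Borel probability measures on $X$ form a standard Borel space $\E_G(X)$. An action in which almost all orbits are infinite is called \emph{aperiodic}.

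Given $\nu \in \E_G(X)$, a collection $\xi \subseteq \Borel(X)$, and a $G$-invariant sub-$\sigma$-algebra $\cF$, the \emph{outer Rokhlin entropy} $\rh_{G,\nu}(\xi \given \cF)$ is
$$\inf \Big\{ \sH_\nu(\beta \given \cF) : \beta \text{ a countable Borel partition with } \xi \subseteq \salg_G(\beta) \vee \cF \bmod \nu \Big\},$$
where $\sH_\nu$ denotes Shannon entropy. The case $\xi = \Borel(X)$ is the \emph{relative Rokhlin entropy} $\rh_G(X, \nu \given \cF)$. Seward used this quantity to extend Krieger's finite generator theorem \cite{Kr70} from $\Z$ to all countable groups.

\begin{thm}[Seward \cite{S14}] \label{intro:erg}
Suppose that $G \acts (X, \mu)$ is aperiodic and ergodic and that $\cF$ is a $G$-invariant sub-$\sigma$-algebra. Then each finite or countable probability vector $\pv$ with $\rh_G(X, \mu \given \cF) < \sH(\pv)$ is the distribution of a partition $\alpha$ satisfying $\salg_G(\alpha) \vee \cF = \Borel(X) \bmod \mu$.
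\end{thm}

Alpeev and Seward then removed the assumption of ergodicity. From their theorem they derived the ergodic decomposition formula for Rokhlin entropy and its countable sub-additivity for non-ergodic actions.

\begin{thm}[Alpeev--Seward \cite{AS}] \label{intro:main}
Suppose that $G \acts (X, \mu)$ is aperiodic, with ergodic decomposition $\mu = \int \nu \ d \tau(\nu)$, and that $\cF$ is a countably generated $G$-invariant sub-$\sigma$-algebra. Let $\pv^\nu = (p_i^\nu)$ be finite or countable probability vectors, depending in a Borel way on $\nu \in \E_G(X)$, with $\rh_G(X, \nu \given \cF) < \sH(\pv^\nu)$. Then some Borel partition $\alpha = \{A_i\}$ satisfies $\salg_G(\alpha) \vee \cF = \Borel(X) \bmod \mu$ and has $\nu(A_i) = p_i^\nu$ for all $i$ and $\tau$-almost-all $\nu$.
\end{thm}

The purpose of this paper is to give a simpler proof of Theorem \ref{intro:main}. We prove it in the strongest form found in \cite{AS}, the one for outer Rokhlin entropy (Theorem \ref{thm:main} below). Theorem \ref{intro:erg} is not assumed. It is the case where $\tau$ is a point mass.

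The only earlier proof known to us has two layers. The first is a strengthening of Theorem \ref{intro:erg}, proved in \cite{S14} by passing from countable partitions to finite ones, developing substitutes for the Rokhlin lemma and the Shannon--McMillan--Breiman theorem, and then coding. The second layer \cite[Sections 2--4]{AS} chooses a generator for each ergodic component, measurably and in such a way that distinct components yield distinct processes. It uses uncountable families of generators, an extension to analytic sets of the Graf--Mauldin injective selection theorem \cite{GM}, Rokhlin's skew-product theorem, and a calculus of Bochner measurable maps.

Two short constructions replace both layers. The first is a marker (Proposition \ref{prop:marker}). By fixing $\alpha$ on a set of small measure, we force $\salg_G(\alpha)$ to contain a set $D$ such that $\nu(D)$ is irrational and determines $\nu$. The latter property makes the invariant sets visible to $\alpha$, and irrationality makes towers of every height visible. The second is a code (Proposition \ref{prop:code}). To record an auxiliary partition $\beta$, we replace the $\beta$-name of each column of a tower by its rank in order of likelihood, and we store the digits of that rank wherever in the orbit there is room. Only the \emph{average} number of digits matters, and this is bounded directly by the entropy of $\beta$. Hence the columns need not be typical in any sense, and $\beta$ need not be finite. One measurable selection remains, that of $\beta$, but it carries no injectivity requirement. Apart from basic measure theory and Stirling's formula, we quote only the ergodic decomposition theorem, the Jankov--von Neumann theorem, and textbook facts on standard Borel spaces and Shannon entropy.

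Several of the ideas are borrowed. Expressible maps, greedy matchings, and their use in building towers are due in this setting to Seward \cite{S12,S14}. Spreading variable-length labels along orbits goes back to Krieger \cite{Kr70}, and our digit-by-digit storage and decoding follow \cite{S12}, where they produce a finite generator of uncontrolled size. What we add is the observation that this method is sharp once it is applied to columns rather than points. The bound on the rank of a word is standard in source coding \cite{Wy72}. The marker is a version of the classical device of a long run of one symbol which is forbidden elsewhere. More elaborate markers appear in \cite{S14} and, using syndetic sets in free actions, in work of Seward and Tucker-Drob \cite{ST}. Finally, recording an ergodic component in the measure of a set is an idea from \cite[Section 3]{AS}, where it serves to show that a partition of small entropy can generate $\sinv_G$.

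\section{Ergodic components and towers} \label{sec:towers}

From now on $G \acts (X, \mu)$ is an aperiodic {\pmp} action, $G = \{g_1, g_2, \ldots\}$, and $\cF$ is a countably generated $G$-invariant sub-$\sigma$-algebra. The ergodic decomposition theorem \cite{Far62,Var63} provides a $G$-invariant Borel map $x \mapsto \nu_x \in \E_G(X)$ such that each $\nu \in \E_G(X)$ is concentrated on $\{x : \nu_x = \nu\}$, and such that $\mu = \int \nu \ d \tau(\nu)$, where $\tau$ is the image of $\mu$.

\emph{An assertion in which $\nu$ is not otherwise quantified is made for $\tau$-almost-every $\nu$.} For instance, $\nu$ is non-atomic, by aperiodicity. Sets, maps, and $\sigma$-algebras are compared modulo $\mu$-null sets unless another measure is named. We identify a partition $\alpha = \{A_i : i \in \N\}$ with the function equal to $i$ on $A_i$, and we pad finite probability vectors with zeros.

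The goal of this section is to show that a single suitable set allows us to cut $X$ into pieces of any prescribed measures and to build towers. The first three lemmas are standard, and we include their proofs.

\begin{lem} \label{lem:cond}
Let $A \subseteq X$ be Borel.
\begin{enumerate}
\item[\rm (i)] If $\Sigma$ is a countably generated sub-$\sigma$-algebra, then the conditional probability $\mu(A \given \Sigma \vee \sinv_G)$ agrees $\nu$-almost-everywhere with $\nu(A \given \Sigma)$.
\item[\rm (ii)] The function $x \mapsto \nu_x(A)$ is $\salg_G(A)$-measurable.
\end{enumerate}
\end{lem}

\begin{proof}
(i). Fix a version $f$ of $\mu(A \given \Sigma \vee \sinv_G)$. Since $\nu$ is ergodic, $f$ is $\Sigma$-measurable mod $\nu$. For $C \in \Sigma$ and Borel $E \subseteq \E_G(X)$, integration over $C \cap \{x : \nu_x \in E\}$ gives $\int_E \int_C f \ d \nu \, d \tau = \int_E \nu(A \cap C) \ d \tau$. So almost every $\nu$ satisfies $\int_C f \ d \nu = \nu(A \cap C)$ for all $C$ in a countable algebra generating $\Sigma$, and hence for all $C \in \Sigma$.

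(ii). We argue as in \cite{AB40}. The closed convex hull of $\{1_{g \cdot A} : g \in G\}$ in $L^2(\mu)$ has a unique element of least norm. This element is $G$-invariant and $\salg_G(A)$-measurable, and it has the same integral as $1_A$ over each invariant set. It is therefore $\mu(A \given \sinv_G)$, which equals $x \mapsto \nu_x(A)$ by (i) with $\Sigma$ trivial.
\end{proof}

Let $\Sigma$ be a $G$-invariant sub-$\sigma$-algebra. As in \cite{S14}, an injection $\theta : A \rightarrow X$ is \emph{$\Sigma$-expressible} if $A$ can be partitioned into sets $A_g \in \Sigma$, $g \in G$, with $\theta(x) = g \cdot x$ on $A_g$. Such a map preserves every invariant measure, and images and preimages under $\theta$ of sets in $\Sigma$ again lie in $\Sigma$.

\begin{lem} \label{lem:match}
If $A$ and $B$ are Borel sets with $\nu(A) \leq \nu(B)$, then there is a $\salg_G(A, B)$-expressible injection $\theta : A \rightarrow B$.
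\end{lem}

\begin{proof}
For $n = 1, 2, \ldots$ in turn, match each still unmatched $x \in A$ with $g_n \cdot x$, provided that this is a still unmatched point of $B$. By induction the sets matched at each stage lie in $\salg_G(A, B)$. The sets $A' \subseteq A$ and $B' \subseteq B$ of points never matched satisfy $G \cdot A' \cap B' = \varnothing$, so one of them is $\nu$-null by ergodicity. As $\nu(A') \leq \nu(B')$, we get $\nu(A') = 0$.
\end{proof}

Next we apply the intermediate value theorem on each component (compare \cite{MW}).

\begin{lem} \label{lem:ivt}
Let $u : X \rightarrow [0, 1]$ be Borel with $u_*(\nu)$ non-atomic, let $Y \subseteq X$ be Borel, and let $T \subseteq G$ be finite and non-empty. If $f$ is a Borel function with $0 \leq f(\nu) \leq \nu(Y)$, then there is a set $Z \subseteq Y$ with $\nu(T \cdot Z) = f(\nu)$ in the $\sigma$-algebra generated by $u$, $Y$, and $\sinv_G$.
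\end{lem}

\begin{proof}
Put $Y_c = \{x \in Y : u(x) \leq c\}$ for $0 \leq c \leq 1$. The non-decreasing function $c \mapsto \nu(T \cdot Y_c)$ vanishes at $0$ and is at least $\nu(Y)$ at $1$. It is continuous, because its increment over $(c, c']$ is at most $|T| \cdot \nu(c < u \leq c')$. Let $c(\nu)$ be the least point at which it equals $f(\nu)$. Since $c(\nu) \leq c$ is equivalent to $\nu(T \cdot Y_c) \geq f(\nu)$, this defines a Borel function on a conull set. Take $Z = \{x \in Y : u(x) \leq c(\nu_x)\}$.
\end{proof}

\begin{defn}
A Borel set $D \subseteq X$ is a \emph{ruler} if $\nu(D) = \iota(\nu)$ for some Borel injection $\iota : \E_G(X) \rightarrow [0, 1] \setminus \Q$.
\end{defn}

A \emph{$\Sigma$-expressible tower of height $n$ on $Y$} consists of a \emph{base} $B \subseteq Y$ and $\Sigma$-expressible injections $\theta_1 = \mathrm{id}, \theta_2, \ldots, \theta_n : B \rightarrow Y$ whose images partition $Y$. Thus $\nu(B) = \nu(Y) / n$. The points $\theta_1(x), \ldots, \theta_n(x)$ form the \emph{column} over $x \in B$.

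\begin{lem} \label{lem:ruler}
Let $D$ be a ruler and let $Y \subseteq X$ be Borel.
\begin{enumerate}
\item[\rm (i)] $\sinv_G \subseteq \salg_G(D)$.
\item[\rm (ii)] If $f_0, f_1, \ldots$ are Borel functions with $f_i(\nu) \geq 0$ and $\sum_i f_i(\nu) = \nu(Y)$, then $Y$ can be partitioned into sets $Y_i \in \salg_G(D, Y)$ with $\nu(Y_i) = f_i(\nu)$.
\item[\rm (iii)] There are $\salg_G(D, Y)$-expressible towers of all heights on $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). A Borel injection between standard Borel spaces has Borel range and a Borel inverse \cite[Cor. 15.2]{K95}. So $x \mapsto \nu_x = \iota^{-1}(\nu_x(D))$ is $\salg_G(D)$-measurable by Lemma \ref{lem:cond}.(ii). Now note that each $A \in \sinv_G$ equals $\{x : \nu_x(A) = 1\}$.

(ii). Set $u(x) = \sum_n 3^{-n} 1_D(g_n \cdot x)$. Two points have the same value of $u$ exactly when no translate of $D$ separates them. Hence $G$ permutes the level sets of $u$, and $D$ is a union of level sets. If a level set had positive $\nu$-measure, then it would have finitely many translates, all of equal measure, and by ergodicity their union would be $\nu$-conull. This would make $\nu(D)$ rational. So $u_*(\nu)$ is non-atomic. Using Lemma \ref{lem:ivt} with $T = \{1_G\}$, cut $Y_0$ out of $Y$, then $Y_1$ out of $Y \setminus Y_0$, and so on. These sets lie in $\salg_G(D, Y)$ by (i), and what remains of $Y$ is null.

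(iii). Use (ii) to cut $Y$ into $n$ sets of measure $\nu(Y) / n$, and use Lemma \ref{lem:match} to match the first with each of the others.
\end{proof}

\section{Markers} \label{sec:marker}

In this section we show that prescribing a set $A$ on a small part of $X$ can force $\salg_G(A)$ to contain a ruler. The prescribed part must be recoverable from $A$ too, so that the rest of $X$ can be used for storage. For finite $T \subseteq G$ let
$$O_T(A) = T \cdot \bigcap_{t \in T} t^{-1} \cdot A \ \in \ \salg_G(A).$$
This is the union of all sets $T \cdot x$ contained in $A$, known in mathematical morphology as the opening of $A$ by $T$.

\begin{prop} \label{prop:marker}
Let $k \geq 1$ be an integer, let $T \subseteq G$ be finite and symmetric with $1_G \in T$, and let $S$ be a Borel set with $T \cdot S = X$ and $\nu(S) \leq k^{-2}$. Let $N$ be an uncountable Borel set of irrational numbers in $(0, k^{-2} |T|^{-2})$. Then there are a ruler $D$ with $\nu(D) \in N$ and disjoint Borel sets $V, W$ with $\nu(V \cup W) \leq 3 / k$ such that, for every Borel set $A$,
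$$V \subseteq A \subseteq X \setminus W \quad \Longrightarrow \quad O_T(A) = D \ \text{ and } \ V, W \in \salg_G(A).$$
\end{prop}

\begin{proof}
By the Borel isomorphism theorem there are Borel injections $\iota : \E_G(X) \rightarrow N$ and $u : X \rightarrow [0, 1]$. Lemma \ref{lem:ivt}, with $Y = X$, gives a ruler of the form $D = T \cdot Z$ with $\nu(D) = \iota(\nu)$. Put $F = S \cup T^2 \cdot D$, so that $D \subseteq F$ and $\nu(F) \leq 2 k^{-2}$. Take a $\salg_G(D)$-expressible tower of height $k$ on $X \setminus D$, with base $B$. Let $W$ be the union of the columns which meet $F$, and let $V = D \cup (B \setminus W)$. Then
$$\nu(V \cup W) \leq \nu(B) + \nu(D) + k \cdot \nu(F \setminus D) \leq 1 / k + k \cdot \nu(F) \leq 3 / k.$$

Suppose that $V \subseteq A \subseteq X \setminus W$. Since $T \cdot Z = D \subseteq A$, we have $D \subseteq O_T(A)$. For the converse, note that $A \cap F = D$ because $F \setminus D \subseteq W$, and suppose that $T \cdot x \subseteq A$. As $x \in T \cdot S$, the set $T \cdot x$ contains a point of $S$, and that point lies in $A \cap F = D$. Therefore $x \in T \cdot D$ and $T \cdot x \subseteq A \cap T^2 \cdot D \subseteq A \cap F = D$. This proves that $O_T(A) = D$.

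In particular $D \in \salg_G(A)$, so the tower is $\salg_G(A)$-expressible. The set $W$ is the union of the columns over $B \cap W = B \setminus A$. Hence $W$, and with it $V$, lies in $\salg_G(A)$.
\end{proof}

\section{Variable-length coding} \label{sec:code}

Now we show that, given a ruler, a partition can be recorded on any set of sufficient capacity. Call a probability vector \emph{rational} if it has finitely many non-zero terms and all of them are rational.

\begin{prop} \label{prop:code}
Let $D$ be a ruler, let $Y \subseteq X$ and $\beta : X \rightarrow \N$ be Borel, and let $\qv = (q_i)$ be a rational probability vector. Suppose that $r$ and $h$ are constants with
$$\nu(Y) = r \quad \text{and} \quad \sH_\nu(\beta \given \cF) \leq h < r \cdot \sH(\qv).$$
Then there is a Borel partition $\gamma : Y \rightarrow \N$ of $Y$ such that $\nu(\gamma^{-1}(i)) = r q_i$ for all $i$ and $\beta \subseteq \salg_G(\gamma, D) \vee \cF$.
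\end{prop}

\begin{proof}
Let $m$ be a common denominator of the $q_i$, and list as $v_0, \ldots, v_K$ the words of length $m$ in which each letter $i$ occurs exactly $m q_i$ times. By Stirling's formula $\frac{1}{m} \log K \rightarrow \sH(\qv)$ as $m \rightarrow \infty$. So we can fix first $m$ and then $n$ with $K \geq 2$ and
\begin{equation} \label{eqn:room}
\frac{h}{\log K} + \frac{2}{n} \leq \frac{r}{m}.
\end{equation}
Take $\salg_G(D, Y)$-expressible towers $\theta_1, \ldots, \theta_n : B \rightarrow X$ on $X$ and $\phi_1, \ldots, \phi_m : C \rightarrow Y$ on $Y$. We will read $\beta$ from the first and write $\gamma$ on the second.

\emph{Ranking.} Put $\pi_i = \mu(\beta^{-1}(i) \given \cF \vee \sinv_G)$. By Lemma \ref{lem:cond}.(i),
\begin{equation} \label{eqn:info}
\int - \log \pi_{\beta(x)}(x) \ d \nu(x) = \sH_\nu(\beta \given \cF) \leq h.
\end{equation}
For $x \in B$, the formula $P_x(w) = \prod_{l=1}^n \pi_{w(l)}(\theta_l(x))$ defines a probability distribution on words $w \in \N^n$. List the words of positive probability in order of decreasing probability, breaking ties lexicographically, and let $\rho_x(w) \geq 1$ be the position of $w$. Each of the first $\rho_x(w)$ words has probability at least $P_x(w)$, so $\rho_x(w) \leq 1 / P_x(w)$. Let $w_x = (\beta(\theta_l(x)))_{l \leq n}$ be the name of the column over $x$. By (\ref{eqn:info}) we have $P_x(w_x) > 0$ almost everywhere, and the rank $\rho(x) = \rho_x(w_x)$ satisfies
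$$\int_B \log \rho \ d \nu \leq \int_B - \log P_x(w_x) \ d \nu(x) = \sum_{l=1}^n \int_{\theta_l(B)} - \log \pi_{\beta(x)}(x) \ d \nu(x) \leq h.$$

\emph{Writing.} Expand $\rho(x)$ in base $K$, using the digits $0, \ldots, K - 1$, and append the digit $K$ to signal the end. This gives a string $d_1(x), \ldots, d_{\ell(x)}(x)$ of length $\ell(x) \leq \log \rho(x) / \log K + 2$. Setting $B_j = \{x \in B : \ell(x) \geq j\}$, we obtain from (\ref{eqn:room})
$$\sum_{j \geq 1} \nu(B_j) = \int_B \ell \ d \nu \leq \frac{h}{\log K} + \frac{2}{n} \leq \nu(C).$$
Thus, starting from $C_1 = C$, Lemma \ref{lem:match} lets us recursively choose $\salg_G(B_j, C_j)$-expressible injections $\psi_j : B_j \rightarrow C_j$ and set $C_{j+1} = C_j \setminus \psi_j(B_j)$. Define $\gamma$ by writing the word $v_{d_j(x)}$ along the column over $\psi_j(x)$, for all $j$ and $x \in B_j$, and writing $v_0$ along the remaining columns of $Y$. Every column carries the letter $i$ exactly $m q_i$ times, so $\nu(\gamma^{-1}(i)) = m q_i \cdot \nu(C) = r q_i$.

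\emph{Decoding.} Let $\Sigma = \salg_G(\gamma, D) \vee \cF$. Since $Y \in \Sigma$, both towers are $\Sigma$-expressible, and in particular $B_1 = B$ and $C_1 = C$ lie in $\Sigma$. Assume that $B_j, C_j \in \Sigma$. Then $\psi_j$ is $\Sigma$-expressible, so $C_{j+1} \in \Sigma$. Also $d_j$ is $\Sigma$-measurable, because $v_{d_j(x)} = (\gamma(\phi_l(\psi_j(x))))_{l \leq m}$. Hence $B_{j+1} = \{x \in B_j : d_j(x) \neq K\} \in \Sigma$. By induction all of the digits are $\Sigma$-measurable, and so is $\rho$.

The functions $\pi_i$ are $\Sigma$-measurable by Lemma \ref{lem:ruler}.(i). So for each word $w$, both $P_x(w)$ and $\rho_x(w)$ are $\Sigma$-measurable functions of $x$. Since $w_x$ is the unique word with $\rho_x(w_x) = \rho(x)$, the map $x \mapsto w_x$ is $\Sigma$-measurable. We conclude that $\beta^{-1}(i) = \bigcup_l \theta_l(\{x \in B : w_x(l) = i\}) \in \Sigma$ for every $i$.
\end{proof}

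\section{Generating partitions} \label{sec:gen}

It remains to find a partition $\beta$ to encode and to combine the two constructions. Fix a countable $G$-invariant algebra $\cA$ generating $\Borel(X)$, sets $F_0, F_1, \ldots$ generating $\cF$, and let $\zeta_n$ be the partition generated by $F_0, \ldots, F_n$. By monotone and martingale convergence (see \cite{Do11}), every $\nu$ and every Borel $\beta : X \rightarrow \N$ satisfy
\begin{equation} \label{eqn:ent}
\sH_\nu(\beta \given \cF) = \sup_m \inf_n \sH_\nu(\min(\beta, m) \given \zeta_n).
\end{equation}

We use the Jankov--von Neumann theorem in the following form \cite[Theorems 18.1 and 21.10]{K95}. If a Borel set $Q \subseteq \E_G(X) \times \N^\N$ has a non-empty section over $\tau$-almost-every $\nu$, then there is a Borel map $\nu \mapsto z_\nu$ with $(\nu, z_\nu) \in Q$ for $\tau$-almost-every $\nu$.

\begin{lem} \label{lem:select}
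Let $\xi \subseteq \Borel(X)$ be countable, and let $f : \E_G(X) \rightarrow [0, \infty]$ be Borel with $\rh_{G,\nu}(\xi \given \cF) < f(\nu)$. Then there is a Borel partition $\beta : X \rightarrow \N$ with $\sH_\nu(\beta \given \cF) < f(\nu)$ and $\xi \subseteq \salg_G(\beta) \vee \cF \vee \sinv_G$.
\end{lem}

\begin{proof}
List the functions $X \rightarrow \N$ with finite range and level sets in $\cA$ as $\eta_0, \eta_1, \ldots$. For $z \in \N^\N$ let $\beta_z(x)$ be the eventual value of $\eta_{z(n)}(x)$ as $n \rightarrow \infty$, or $0$ if there is none. Then $(z, x) \mapsto \beta_z(x)$ is Borel. By the Borel--Cantelli lemma, for every $\nu$ each Borel function $X \rightarrow \N$ agrees $\nu$-almost-everywhere with some $\beta_z$.

Enumerate, in an order independent of $z$, the Boolean expressions $C_0^z, C_1^z, \ldots$ in the sets $F_l$ and $g \cdot \beta_z^{-1}(i)$. For each Borel set $A$ the map $(\nu, z) \mapsto \nu(A \symd C_n^z)$ is Borel \cite[Theorem 17.25]{K95}. In view of (\ref{eqn:ent}), the set
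$$Q = \Big\{ (\nu, z) : \sH_\nu(\beta_z \given \cF) < f(\nu) \text{ and } \inf_n \nu(A \symd C_n^z) = 0 \text{ for all } A \in \xi \Big\}$$
is therefore Borel. The second condition says that $\xi \subseteq \salg_G(\beta_z) \vee \cF \bmod \nu$, so almost all sections of $Q$ are non-empty by the definition of $\rh_{G,\nu}$. Select $\nu \mapsto z_\nu$ as above, and set $\beta(x) = \beta_{z_{\nu_x}}(x)$ and $\Sigma = \salg_G(\beta) \vee \cF$. Then $\beta = \beta_{z_\nu} \bmod \nu$, which gives the entropy bound and shows that $\nu(A \given \Sigma) = 1_A \bmod \nu$ for $A \in \xi$. By Lemma \ref{lem:cond}.(i) we get $\mu(A \given \Sigma \vee \sinv_G) = 1_A$, that is, $A \in \Sigma \vee \sinv_G$.
\end{proof}

We can now prove the main theorem, which is \cite[Theorem 4.3]{AS}. Theorem \ref{intro:main} is the case $\xi = \cA$.

\begin{thm} \label{thm:main}
Suppose that $G \acts (X, \mu)$ is aperiodic, with ergodic decomposition $\mu = \int \nu \ d \tau(\nu)$, that $\xi \subseteq \Borel(X)$ is countable, and that $\cF$ is a countably generated $G$-invariant sub-$\sigma$-algebra. Let $\pv^\nu = (p_i^\nu)_{i \in \N}$ be probability vectors, depending in a Borel way on $\nu \in \E_G(X)$, with $\rh_{G,\nu}(\xi \given \cF) < \sH(\pv^\nu)$. Then some Borel partition $\alpha = \{A_i : i \in \N\}$ satisfies $\xi \subseteq \salg_G(\alpha) \vee \cF \bmod \mu$ and has $\nu(A_i) = p_i^\nu$ for all $i$ and $\tau$-almost-all $\nu$.
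\end{thm}

\begin{proof}
Let $\beta$ be given by Lemma \ref{lem:select} for $f(\nu) = \sH(\pv^\nu)$. It is enough to find $\alpha$ with
\begin{equation} \label{eqn:goal}
\nu(A_i) = p_i^\nu \text{ for all } i \quad \text{and} \quad \beta \cup \sinv_G \subseteq \salg_G(\alpha) \vee \cF.
\end{equation}

\emph{Step 1: Parameters.} Consider tuples $(h, r, \qv, k, T, S)$ in which $h$ and $r$ are positive rational numbers, $\qv$ is a rational probability vector, $k$ is a positive integer, $T \subseteq G$ is finite and symmetric with $1_G \in T$, and $S \in \cA$ satisfies $T \cdot S = X$. There are countably many such tuples. Say that one of them \emph{fits} $\nu$ if
\begin{enumerate}
\item[(a)] $\sH_\nu(\beta \given \cF) \leq h < r \cdot \sH(\qv)$;
\item[(b)] $r q_i + 3 / k \leq p_i^\nu$ whenever $q_i > 0$;
\item[(c)] $\nu(S) \leq k^{-2}$.
\end{enumerate}
By (\ref{eqn:ent}) this is a Borel condition on $\nu$.

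We claim that almost every $\nu$ is fitted by some tuple. Pick a rational $r \in (0, 1)$ with $\sH_\nu(\beta \given \cF) < r \cdot \sH(\pv^\nu)$. The entropies of the normalized truncations of $\pv^\nu$ tend to $\sH(\pv^\nu)$, whether or not this is finite. So a sufficiently long normalized truncation $\qv$ satisfies $\sH_\nu(\beta \given \cF) < r \cdot \sH(\qv)$, as well as $r q_i < p_i^\nu$ whenever $q_i > 0$. Perturb its non-zero terms to make them rational while keeping these strict inequalities, and then choose $h$ and $k$ to satisfy (a) and (b). As $\nu$ is non-atomic, there is $S_0 \in \cA$ with $0 < \nu(S_0) < k^{-2}$. By ergodicity, $S = S_0 \cup (X \setminus T \cdot S_0)$ satisfies (c) when $T$ is large enough, and clearly $T \cdot S = X$. This proves the claim.

\emph{Step 2: The case where one tuple fits almost every $\nu$.} Since $\sH(\qv) > 0$, we may let $a < b$ be the first two indices at which $\qv$ is non-zero. Given any uncountable Borel set $N$ of irrational numbers in $(0, k^{-2} |T|^{-2})$, we will achieve (\ref{eqn:goal}) together with
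\begin{equation} \label{eqn:tag}
\nu(O_T(A_a)) \in N.
\end{equation}
Take $D$, $V$, $W$ from Proposition \ref{prop:marker}. Summing (b) gives $r + 3 / k \leq 1$, so by Lemma \ref{lem:ruler}.(ii) there is a set $Y \in \salg_G(D, V \cup W)$ which is disjoint from $V \cup W$ and has $\nu(Y) = r$. Take $\gamma : Y \rightarrow \N$ from Proposition \ref{prop:code}, and set
$$\alpha = a \text{ on } V, \qquad \alpha = b \text{ on } W, \qquad \alpha = \gamma \text{ on } Y.$$
By (b), each letter $i$ has so far been used on a set of $\nu$-measure at most $p_i^\nu$. Hence Lemma \ref{lem:ruler}.(ii) extends $\alpha$ to all of $X$ with $\nu(A_i) = p_i^\nu$.

Now $V \subseteq A_a \subseteq X \setminus W$. So $O_T(A_a) = D$, which gives (\ref{eqn:tag}), and $\salg_G(\alpha)$ contains $D$, $V$, and $W$. It then contains $Y$ and the sets $\gamma^{-1}(i) = A_i \cap Y$. Proposition \ref{prop:code} and Lemma \ref{lem:ruler}.(i) now give (\ref{eqn:goal}).

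\emph{Step 3: The general case.} Enumerate the tuples, sort the points $x$ by the first tuple which fits $\nu_x$, and discard the null classes. This partitions $X$ into finitely or countably many invariant Borel sets $X_1, X_2, \ldots$, and Step 2 applies to the normalized restriction $\mu_j$ of $\mu$ to each $X_j$. We only need to arrange that $\alpha$ tells these sets apart. Let $k_j$, $T_j$, $a_j$ be the data belonging to $X_j$, and for the partition $\alpha$ under construction put
$$s_j(x) = \nu_x(O_{T_j}(A_{a_j})).$$
The values of $s_j$ on $X_l$ depend only on the restriction of $\alpha$ to $X_l$.

Suppose that $\alpha$ has been defined on $X_1 \cup \cdots \cup X_{j-1}$. The irrational numbers in $(0, k_j^{-2} |T_j|^{-2})$ are Borel isomorphic to $\R^2$, so they split into uncountably many disjoint uncountable Borel sets. Only countably many of these have a non-null preimage under $s_j$ in $X_1 \cup \cdots \cup X_{j-1}$. Let $N_j$ be one of the others, and define $\alpha$ on $X_j$ by applying Step 2 to $\mu_j$ and $N_j$.

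When the construction is complete, we have $s_j \in N_j$ almost everywhere on $X_j$, by (\ref{eqn:tag}), and $s_j \notin N_j$ almost everywhere on the earlier sets. Therefore
$$X_j = s_j^{-1}(N_j) \setminus \bigcup_{l > j} s_l^{-1}(N_l),$$
and this set lies in $\salg_G(\alpha)$ by Lemma \ref{lem:cond}.(ii). Finally, each $C \in \beta \cup \sinv_G$ agrees mod $\mu_j$ with some $C_j \in \salg_G(\alpha) \vee \cF$, so $C = \bigcup_j (C_j \cap X_j) \in \salg_G(\alpha) \vee \cF$. Since $\alpha$ has the required distribution on almost every component of each $\mu_j$, this establishes (\ref{eqn:goal}).
\end{proof}

\end{document}
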